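\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\diam}{\text{diam}}
\newcommand{\ordiam}{\overrightarrow{\text{diam}}}

\title{The sharp bound on the oriented diameter of graphs\\ with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Erd\H{o}s, Pach, Pollack and Tuza, a connected $n$-vertex graph with minimum degree $\delta\geq 2$ has diameter at most $\frac{3n}{\delta+1}-1$. Cochran and Wang conjectured that the oriented diameter $\overrightarrow{\text{diam}}(G)$ of a bridgeless graph $G$ obeys this bound up to an additive constant, and Ai, Chen and Feng recently proved that $\overrightarrow{\text{diam}}(G)\leq \frac{3n}{\delta+1}+10^{17}$. We show that $\overrightarrow{\text{diam}}(G)\leq\frac{3n}{\delta+1}-1$ for every $n$ once $\delta$ exceeds an absolute constant. This is best possible, and it is false for $3\leq\delta\leq 7$. For all $\delta\geq 2$ we prove that $\overrightarrow{\text{diam}}(G)\leq 3\lfloor\frac{n+O(\log\delta)}{\delta+1}\rfloor-1$, where the logarithmic term is necessary. This determines the maximum oriented diameter exactly for all but $O(\log\delta)$ residues of $n$ modulo $\delta+1$.
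\end{abstract}

\section{Introduction}\label{sec:intro}
Graphs are finite and simple, except that contractions may create parallel edges. For a graph or directed graph $D$, we write $d_D(u,v)$ for the length of a shortest (directed) path from $u$ to $v$, and $\diam(D)$ for the largest such distance. The distance from a vertex to a subgraph is its least distance to a vertex of that subgraph. The closed neighborhoods of a vertex $v$ and of a subgraph $H$ in the ambient graph $G$ are denoted by $N[v]$ and $N[H]$. A graph is \textit{bridgeless} if it is connected and remains so after any one edge is deleted. All constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

By a theorem of Robbins~\cite{Robbins}, the edges of any bridgeless multigraph $G$ can be oriented so that the resulting directed graph is strongly connected. The least diameter of such a \textit{strong orientation} is the \textit{oriented diameter} $\ordiam(G)$. Its study goes back to Chv\'atal and Thomassen~\cite{CT}, who showed that it is at most quadratic in $\diam(G)$ and that quadratic growth occurs.

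The two parameters behave much more alike when they are bounded in terms of the order $n$ and the minimum degree $\delta\geq 2$. Erd\H{o}s, Pach, Pollack and Tuza~\cite{EPPT} proved that $\diam(G)\leq\frac{3n}{\delta+1}-1$ for connected $G$. For bridgeless $G$, Bau and Dankelmann~\cite{BD} obtained $\ordiam(G)\leq\frac{11n}{\delta+1}+9$. The coefficient $11$ was lowered to $7$ by Surmacs~\cite{Surmacs} and to $6+\epsilon$ by Cochran~\cite{Cochran}. Cochran and Wang~\cite{CW} proved the bound $(3+\epsilon)\frac{n}{\delta-2}+C(\epsilon)$ for $\delta\geq3$ and large $n$, and conjectured the bound $\frac{3n}{\delta+1}+O(1)$. Their conjecture was recently confirmed by Ai, Chen and Feng.

\begin{theorem}\label{thm:ACF}\cite{ACF}
If $G$ is a bridgeless graph of order $n$ and minimum degree $\delta$, then $\ordiam(G)\leq\frac{3n}{\delta+1}+10^{17}$. For each $\delta\geq2$ there are infinitely many such graphs with $\ordiam(G)\geq\frac{3n}{\delta+1}-1$.
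\end{theorem}

In this paper we close the gap in Theorem~\ref{thm:ACF} for all but finitely many $\delta$, and narrow it for the others.

\begin{theorem}\label{thm:main}
There are absolute constants $\delta_0$ and $C$ such that every bridgeless graph $G$ of order $n$ and minimum degree $\delta\geq2$ satisfies
\begin{enumerate}[(i)]
\item $\ordiam(G)\leq\dfrac{3n}{\delta+1}-1$, provided that $\delta\geq\delta_0$;
\item $\ordiam(G)\leq 3\left\lfloor\dfrac{n+C\ln\delta}{\delta+1}\right\rfloor-1$;
\item $\ordiam(G)\leq\dfrac{3n}{\delta+1}+4\cdot10^7$.
\end{enumerate}
\end{theorem}

No assumption is made on $n$. Write $n=k(\delta+1)+\rho$ with $k\geq2$ and $0\leq\rho\leq\delta$. By (ii) and the first example below, the maximum of $\ordiam(G)$ is exactly $3k-1$ whenever $\rho\leq\delta-C\ln\delta$. At the dense end, (ii) recovers, up to the constant, the theorem of Czabarka, Dankelmann and Sz\'ekely~\cite{CDS} that minimum degree $\frac n2+\frac{\ln n}{\ln(4/3)}$ guarantees an orientation of diameter two.

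As in~\cite{CW}, we grow an oriented subgraph by adding two paths to a distant vertex, together with short connections between them. As in~\cite{ACF}, the two paths have minimum total length and are analyzed through a flow potential. Each step loses an additive constant. In~\cite{ACF} this loss is absorbed by a strict counting gain, after long strips of cliques have been removed. We cancel it instead by choosing the directions of thirteen consecutive steps jointly. It follows that a nearly extremal graph is exhausted in boundedly many steps, and a random orientation of the unused edges then removes the remaining error. Random orientations were used for diameter two in~\cite{CDS}.

Our value of $\delta_0$ is very large, and we do not determine the best additive constant for $3\leq\delta<\delta_0$. The third example below shows that $\delta_0\geq8$. Since $\ordiam(K_4)=3$, no negative constant works for all $\delta$.

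\begin{question}
What is the least admissible $\delta_0$? Does $\ordiam(G)\leq\frac{3n}{\delta+1}$ hold for all $\delta\geq2$?
\end{question}

We end this section with the examples. A \textit{bead} is a copy of $K_{\delta+1}$ with one edge removed, and the ends of that edge are its \textit{ports}. A \textit{string} of $k$ beads is formed by joining the second port of each bead to the first port of the next. Its two free ports are at distance $3k-1$. To \textit{hang} a string at a vertex $z$ is to join both free ports to $z$. In a strong orientation one of these two edges enters $z$ and the other leaves it. Hence the string contains vertices $x,y$ with $d(x,z)\geq3k$ and $d(z,y)\geq3k$.

\medskip\noindent{\bf The bounds (i) and (ii) are attained.} Join the free ports of a string of $k\geq2$ beads by an edge; this is the example of~\cite{ACF}. The new edge can be used in only one direction, so the oriented diameter is at least $3k-1$. Enlarging one bead gives the lower bound $3\lfloor\frac{n}{\delta+1}\rfloor-1$ for every $n\geq2(\delta+1)$.

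\medskip\noindent{\bf The logarithm in (ii) is needed.} For diameter two this was shown in~\cite{CDS}, and the following example is in the same spirit. Let $\delta\geq16$, $k\geq2$ and $t=\lfloor\frac12\log_2\delta\rfloor$. Take disjoint cliques $A$ and $B$ of orders $\delta+1-t$ and $\delta+1$, a vertex $z\in B$, and a set $S\subseteq B\setminus\{z\}$ of size $2t-1$. Join each vertex of $A$ to a $t$-subset of $S$ so that every $t$-subset is used, which is possible as $\binom{2t-1}{t}\leq\delta/4$. If $k>2$, hang a string of $k-2$ beads at $z$. In any strong orientation, some $t$ of the edges between $S$ and $z$ point the same way, so some $u\in A$ has $d(u,z)\geq3$ or $d(z,u)\geq3$. Thus $n=k(\delta+1)-t$ and the oriented diameter is at least $3k-3$. Consequently $C\ln\delta$ cannot be replaced by any number less than $t$.

\medskip\noindent{\bf The bound (i) fails for $3\leq\delta\leq7$.} For $\delta=3$, hang two strings of $k$ beads at a single vertex. Then $n=8k+1$ and the oriented diameter is at least $6k=\frac{3n}{4}-\frac34$. For $\delta\geq4$, take five cliques of orders $1,\delta-3,3,\delta-3,1$ and join consecutive ones completely. Let $a,b$ be the two end vertices, add the edge $ab$, and hang a string of $k$ beads at each of $a$ and $b$. The result is bridgeless, with minimum degree $\delta$ and $n=(2k+2)(\delta+1)-3$. Every orientation has $d(a,b)\geq4$ or $d(b,a)\geq4$, so the oriented diameter is at least
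$$6k+4=\frac{3n}{\delta+1}-1+\frac{8-\delta}{\delta+1}.$$

\section{Main Lemma}
Throughout this section, $G$ is a bridgeless graph with minimum degree $\delta\geq3$, and $[a,b]$ denotes an interval of integers. Put
$$L=4100,\qquad \theta=\frac{\delta-3}{2(\delta+1)},\qquad w(X)=\frac{3|X|}{\delta+1}\quad\text{for }X\subseteq V(G).$$
A walk $v_0v_1\cdots v_\ell$ is \textit{$k$-straight} if at most $k$ of its positions can be \textit{marked} so that $N[v_i]\cap N[v_j]=\emptyset$ for all unmarked $i,j$ with $j-i\geq3$. It is \textit{$k$-straight over} a subgraph $H$ if, in addition, the unmarked vertices are at distance at least $3$ from $H$. For example, a shortest path is $0$-straight.

\begin{lemma}\label{lem:main}
For every $z_0\in V(G)$ there are an integer $m\geq0$ and a strongly connected oriented subgraph $H$ of $G$ containing $z_0$ such that, with $W=w(N[H]\setminus N[z_0])$,
\begin{enumerate}[(a)]
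\item $\diam(H)\leq W+756-\lfloor m/13\rfloor$;
\item for all $x,y\in V(H)$ there are $\lambda\geq0$ and an $O(\lambda+m)$-straight directed $x$--$y$ walk in $H$ of length at most $W+63m-\theta\lambda$;
\item every ball of radius $4$ in $G$ contains $O(m+1)$ vertices of $H$;
\item $d_G(v,H)\leq L$ for all $v\in V(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We first describe one step of the construction. Let $H$ be a connected subgraph of $G$. Let $G/H$ be the bridgeless multigraph obtained by contracting $V(H)$ to a vertex $r$ and deleting loops. A \textit{piece} over $H$ is a bridgeless subgraph $K$ of $G/H$ in which $r$ has degree two. The ends in $H$ of the two edges at $r$ are the \textit{feet} of $K$; they may coincide. We view $H\cup K$ as a subgraph of $G$ and put
$$W(K)=w\bigl(N[H\cup K]\setminus N[H]\bigr).$$
We use two kinds of pieces, chains and ears. Each comes with two \textit{admissible} strong orientations.

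To define a chain, let $t$ be a vertex with $d_G(t,H)>L$. Replace each edge of $G/H$ by two opposite arcs of capacity and cost one. Compute a minimum-cost $r$--$t$ flow of value two by augmenting twice along shortest paths (see \cite[Chapter 9]{AMO}, and also \cite{ST} and \cite[Lemma 2.2]{ACF}). The flow has no directed cycle, so it consists of two edge-disjoint $r$--$t$ paths $P$ and $Q$, which we call the \textit{strands}. The second augmenting path does not return to $r$, so
\begin{equation}\label{eq:foot}
\text{one strand begins with the first edge of a shortest $H$--$t$ path.}
\end{equation}
The optimality conditions give an integer function $\pi$ on $V(G/H)$ with $\pi(r)=0$ that increases strictly along both strands and changes by at most one along every other edge. Replace $\pi(v)$ by the number of values in $[1,\pi(v)]$ that $\pi$ takes on $P\cup Q$. This preserves the stated properties, and now every value in $[0,h]$, where $h=\pi(t)$, is taken on $P\cup Q$. We call $\pi(v)$ the \textit{level} of $v$.

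An edge is \textit{short} if the levels of its ends differ by at most one. Otherwise it is \textit{long}, and it \textit{skips} the levels strictly between its ends. Long edges belong to strands, and each level is skipped by at most one edge. In particular, a vertex has at most one long edge going up and at most one going down.

A strand vertex is \textit{near} if its distance from $r$ in $G/H$ is at most two. There are at most eight near vertices. Indeed, a near vertex is either among the first three vertices of a strand, or adjacent to the upper end of the long edge at $r$, if there is one. The latter case adds at most three vertices of the other strand.

The common vertices of $P$ and $Q$, called \textit{joints}, divide $P\cup Q$ into a sequence of cycles, each with one \textit{side} in $P$ and one in $Q$. For such a cycle $F$, let $\lambda_P(F)\in\{0,1,2\}$ be the number of its joints at which its $P$-side has a long edge. Define $\lambda_Q(F)$ likewise. Exchanging the two sides of $F$ changes the sign of $\lambda_P(F)-\lambda_Q(F)$, so we may greedily arrange that all partial sums of these differences lie in $[-2,2]$. For an interval $I$, let $\lambda_P(I)$ and $\lambda_Q(I)$ be the sums over the cycles with both joints on levels in $I$. Then
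\begin{equation}\label{eq:balance}
|\lambda_P(I)-\lambda_Q(I)|\leq4.
\end{equation}

A level is \textit{linked} if it contains a vertex of one strand that is joined to the other strand by a path of at most two short edges. In particular, the level of a joint is linked. Let $0=j_0<j_1<\cdots$ be the linked levels. For each of $j_4,j_8,j_{12},\dots$, take such a path and choose a minimal subpath of it joining $P$ to $Q$. This subpath, possibly a single vertex, is the \textit{link} at that level. It has no strand edge, and its middle vertex, if any, is on neither strand. The link at level $j$ lies in the levels $[j-2,j+2]$. Its middle vertex, and an end of each of its edges, lie in $[j-1,j+1]$. Hence the links avoid $r$, are edge-disjoint, and have distinct middle vertices.

The \textit{chain with tip $t$} is the union $K$ of the strands and the links. Direct the links alternately from $P$ to $Q$ and from $Q$ to $P$. The two admissible orientations of $K$ are obtained by directing one strand upwards and the other downwards. Each level contains at most three vertices of $K$, and its closed neighborhood in $G/H$ meets at most seven levels. Therefore
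\begin{equation}\label{eq:ball}
\text{every ball of radius $4$ in $G$ contains $O(1)$ vertices of $K-r$.}
\end{equation}

We now distribute $W(K)$ over the levels. A \textit{slot on level $j$} is a pair $(x,j)$ with $x\in N[H\cup K]\setminus N[H]$ and $|\pi(x)-j|\leq1$. For an interval $I$, let
$$s(I)=\frac{\text{number of slots on levels in $I$}}{\delta+1}+\text{number of near vertices on levels in $I$}.$$
Then $s$ is additive and $s(\mathbb Z)\leq W(K)+8$. Let $P_I$ and $Q_I$ be the sets of vertices of $P$ and $Q$ on levels in $I$, and let $\mu(I)$ be the number of linked levels in $I$.

\begin{claim}\label{cl:count}
For every interval $I$,
\begin{enumerate}[(i)]
\item $|P_I|\leq s(I)+2-\theta\lambda_Q(I)$, and the same holds with $P$ and $Q$ exchanged;
\item $|P_I|+|Q_I|\leq s(I)+2\mu(I)+1$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider the pairs $(v,x)$ such that $v\in P_I\cup Q_I$ is not near and $x\in N[v]$. Each such $v$ gives at least $\delta+1$ pairs, and always $x\notin N[H]$. If $x=v$ or $vx$ is short, assign to the pair the slot $(x,\pi(v))$. If $vx$ is long, assign the slot $(x,j)$, where $j$ is the level skipped by $vx$ that is closest to $\pi(x)$. Distinct pairs of the second kind receive distinct slots. If $j\notin I$, then $vx$ skips one of the two levels bordering $I$; this happens for at most two pairs.

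For (ii), keep only the pairs in which the level of $v$ is not linked. Suppose that two of them receive the same slot $(x,j)$. One of them, say $(v,x)$, is of the first kind, so $\pi(v)=j$. If the other is also of the first kind, then $v$ is joined through $x$ to the other strand by at most two short edges. If not, then $x$ is on the strand that skips $j$, and $vx$ is short. In both cases $j$ is linked, a contradiction. So the slots are distinct. Since each linked level contributes at most two to $|P_I|+|Q_I|$, (ii) follows.

For (i), keep only the pairs with $v\in P_I$, and discard those in which $vx$ is a long edge of $Q$. In a discarded pair $v$ is a joint, so at most $\lambda_Q(I)+2$ pairs are discarded. The others receive distinct slots. None of these slots has the form $(x,j)$ with $x\notin V(P)$ and $j$ skipped by $P$.

Now consider a cycle $F$ and a joint $v$ counted by $\lambda_P(I)$, and let $vu$ be the edge of the $Q$-side of $F$ at $v$. Then $vu$ is short, and $\pi(u)\in I$ is skipped by $P$. The vertex $u$ has at most one long edge and at most two short edges to $P$. If $u$ is not near, this gives at least $\delta-2\geq\frac{\delta-1}{2}$ unassigned slots $(x,\pi(u))$ with $x\in N[u]\setminus V(P)$. If the same $u$ arises from both joints of $F$, then it has no long edge, and we get at least $\delta-1$ such slots. If $u$ is near, then it contributes $\delta+1$ to $(\delta+1)s(I)$ although $u\notin P_I$. Altogether,
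$$(\delta+1)|P_I|\leq(\delta+1)s(I)+4+\lambda_Q(I)-\frac{\delta-1}{2}\lambda_P(I).$$
Substituting $\lambda_P(I)\geq\lambda_Q(I)-4$ from \eqref{eq:balance} gives (i).
\end{proof}

\begin{claim}\label{cl:chain}
Let $K$ be a chain with tip $t$, and let $x,y\in V(K)$.
\begin{enumerate}[(i)]
\item In each admissible orientation there are $\lambda\geq0$ and a directed $x$--$y$ walk of length at most $W(K)+63-\theta\lambda$ that visits $r$ at most once and is $O(\lambda+1)$-straight over $H$.
\item If each of $x,y$ is either $r$ or at distance at least $800$ from $t$ in $G$, then some admissible orientation has $d_K(x,y)\leq W(K)-760$.
\end{enumerate}
\end{claim}

\begin{proof}
If $x$ is the middle vertex of a link, let $x'$ be its out-neighbor, and otherwise let $x'=x$. Define $y'$ in the same way using the in-neighbor. These vertices do not depend on the admissible orientation. Claim~\ref{cl:count}(i) gives $W(K)\geq|V(P)|-10>762$, so both statements hold if $x'=y'$. Assume that $x'\neq y'$, and put $a=\pi(x')$ and $b=\pi(y')$. Reversing all arcs keeps the directions of the links alternating, so by symmetry we may assume that $a\leq b$. Name the strands so that $P$ is directed upwards.

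Define a walk $R$ from $x'$ to $y'$ as follows.
\begin{itemize}
\item If $x'\notin V(P)$, descend $Q$ to the link from $Q$ to $P$ with the largest level $j\leq a-2$, cross it, and put $I^-=[j-2,a]$. If there is no such link, descend to $r$ and put $I^-=[0,a]$. If $x'\in V(P)$, skip this step and put $I^-=\emptyset$.
\item If $y'\in V(P)$, ascend $P$ to $y'$ and put $I^+=\emptyset$. Otherwise ascend $P$ to the link from $P$ to $Q$ with the smallest level $j\geq b+2$, cross it, descend $Q$ to $y'$, and put $I^+=[b,j+2]$. If there is no such link, turn at $t$ and put $I^+=[b,h]$.
\end{itemize}
If $I^-$ and $I^+$ are both nonempty, then $x',y'$ are distinct vertices of $Q$, so $a<b$. Thus $I^-$, $I^+$ and $I^0=[a,b]\setminus(I^-\cup I^+)$ are disjoint. The walk $R$ visits $r$ at most once. Apart from links, it consists of at most three \textit{segments}: one in $P$, and at most one in $Q$ within each of $I^-$ and $I^+$.

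Any eight consecutive positive linked levels carry links of both directions, so $\mu(I^-),\mu(I^+)\leq12$. Put $\lambda=\lambda_Q(I^0)$. By Claim~\ref{cl:count}, and allowing for the middle vertex of a link, $R$ has at most $s(I^\pm)+26$ positions on the levels of $I^\pm$, and at most $s(I^0)+2-\theta\lambda$ on those of $I^0$. After adding $x$ and $y$, we obtain a walk of length at most
\begin{equation}\label{eq:route}
s(I^-\cup I^0\cup I^+)+55-\theta\lambda\leq W(K)+63-\theta\lambda.
\end{equation}

To prove straightness, let $Z$ consist of the following vertices of $R$: near vertices, ends of segments, middle vertices of links, vertices on linked levels of $I^-\cup I^+$, and joints on levels of $I^0$ that are incident with a long edge of $Q$. Then $|Z|\leq\lambda+O(1)$. A vertex of $R$ outside $Z$ occurs only once on $R$, it is an inner vertex of a segment, and every long edge at it belongs to that segment.

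Suppose that $u,v\in V(R)\setminus Z$ are joined by $k\leq2$ short edges. Their segments lie in the same strand, since otherwise the vertex in the segment of $Q$ would be on a linked level of $I^-\cup I^+$. Their levels differ by at most $k$, so they are at most $k$ steps apart on that strand, and hence on $R$.

Mark $x$, $y$, the positions of the vertices of $Z$, and the positions next to those. Let $u,v$ be unmarked, with $z\in N[u]\cap N[v]$. If neither $uz$ nor $zv$ is a long edge, then $u$ and $v$ are at most two steps apart on $R$, as just shown. If, say, $uz$ is long, then $z$ is next to $u$ on $R$, so $z\notin Z$. Whether $z=v$ or $zv$ is short or long, $z$ and $v$ are then at most one step apart on $R$. This proves (i).

For (ii), choose the orientation in which a strand through $y'$ is directed upwards, and again call it $P$. Then $I^+=\emptyset$, so the constant $55$ in \eqref{eq:route} improves to $29$. Since $x'\neq y'$ and $a\leq b$, we have $y'\neq r$, and so $d_G(y',t)\geq799$. Claim~\ref{cl:count}(i) now gives $s([b+1,h])\geq797$. Hence $d_K(x,y)\leq W(K)+8-797+29=W(K)-760$.
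\end{proof}

The saving in Claim~\ref{cl:chain}(ii) is not available close to the tip. The second kind of piece has no such restriction. Call a path in $G$ a \textit{leg} if its first vertex is in $H$ and the rest of it is a path in $G-V(H)$ that is $8$-straight over $H$.

\begin{claim}\label{cl:ear}
Let $A$ and $B$ be legs with the same last vertex, whose first vertices are at distance at least $1600$ in $G$. Then there is a cycle $K$ through $r$ in $G/H$, with at most one vertex of $K-r$ outside $A\cup B$, such that the conclusions of Claim~\ref{cl:chain}(i) and (ii) hold for all $x,y\in V(K)$. Here the admissible orientations are the two cyclic ones.
\end{claim}

\begin{proof}
Let $u$ be the first vertex of $A-V(H)$ that is within distance two of $B-V(H)$ in $G-V(H)$. Let $S$ be a shortest path from $u$ to $B-V(H)$ in that graph. Follow $A$ to $u$, then $S$, and then $B$ back to $H$. This is a path of some length $\ell\geq1600$, and it becomes a cycle $K$ in $G/H$.

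Keep the marks of $A$ and $B$, and also mark $u$ and the middle vertex of $S$, if any. By the choice of $u$, an unmarked vertex taken from $A$ and one taken from $B$ have disjoint closed neighborhoods. So the path $K-r$ is $18$-straight over $H$. The closed neighborhoods of its unmarked vertices avoid $N[H]$ and cover each vertex at most three times. Hence $\ell-19\leq W(K)$.

In either orientation, the directed $x$--$y$ path has length at most $W(K)+18$. It is $21$-straight over $H$, as we see by also marking $r$, $x$ and $y$. This gives (i) with $\lambda=0$. In one of the two orientations its length is at most $\ell/2\leq\ell-800\leq W(K)-781$, which gives (ii).
\end{proof}

We call such a piece an \textit{ear}. Starting from the single vertex $H_0=\{z_0\}$, we now construct undirected graphs $H_i=H_{i-1}\cup K_i$. Let $t_i$ be a vertex farthest from $H_{i-1}$. If $d_G(t_i,H_{i-1})\leq L$, we stop and put $m=i-1$. Otherwise we choose $K_i$ by the next claim.

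\begin{claim}\label{cl:choice}
There is a piece $K_i$ over $H_{i-1}$ satisfying \eqref{eq:ball} that is either an ear, or a chain with tip $t_i$ whose feet are at distance at least $800$ from each $t_j$ with $j<i$.
\end{claim}

\begin{proof}
Write $H=H_{i-1}$ and take a chain with tip $t_i$. By \eqref{eq:foot}, we can name its feet $f_1,f_2$ so that $f_1$ is the first vertex of a shortest $H$--$t_i$ path $A$. This path is a leg. We may assume that some foot is at distance less than $800$ from some $t_j$ with $j<i$.

Follow a shortest path from $t_i$ to $H_{j-1}$ up to its first vertex $z$ with $d_G(z,H)=2$, and continue by two edges to a vertex $f\in V(H)$. The reverse of this path is a leg $B$. Reaching $z$ takes at least $L-1$ steps, so
$$d_G(f,H_{j-1})\leq d_G(t_i,H_{j-1})-(L-1)+2\leq d_G(t_j,H_{j-1})-(L-3).$$
Thus $d_G(f,t_j)\geq L-3>4000$. It follows that $d_G(f,f_1)\geq1600$ or $d_G(f_1,f_2)\geq1600$. In the first case, apply Claim~\ref{cl:ear} to $A$ and $B$.

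In the second case, apply it to the two sides of the first cycle of the chain. To see that a side is a leg, mark its last vertex and its at most seven near vertices other than $r$. Let $u,v$ be unmarked, with $x\in N[u]\cap N[v]$. If neither $ux$ nor $xv$ is long, then the levels of $u$ and $v$ differ by at most two. Otherwise $x$ lies on the same strand as $u$ and $v$, since they are not joints, and it is at most one step from each of them on that strand. Either way, $u$ and $v$ are at most two steps apart.

In both cases, all but $O(1)$ vertices of the ear lie on two shortest paths or in the chain. So the ear satisfies \eqref{eq:ball}.
\end{proof}

It remains to orient the pieces. Put $W_i=W(K_i)$. Suppose that $K_i$ has been given an admissible orientation, and let $a_i$ and $b_i$ be the feet at which it leaves and enters $H_{i-1}$, respectively. For $x,y\in V(H_i)$, let $d_i(x,y)$ be the distance from $x$ to $y$ in $K_i$, where vertices of $H_{i-1}$ are read as $r$. The \textit{projection} $(\bar x,\bar y)$ of $(x,y)$ is obtained by replacing $x$ with $b_i$ if $x\notin V(H_{i-1})$, and $y$ with $a_i$ if $y\notin V(H_{i-1})$. For any strong orientation of $H_{i-1}$, the resulting orientation of $H_i$ is strong, and
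\begin{equation}\label{eq:proj}
d_{H_i}(x,y)\leq d_i(x,y)+d_{H_{i-1}}(\bar x,\bar y).
\end{equation}

\begin{claim}\label{cl:batch}
Any thirteen consecutive pieces $K_{p+1},\dots,K_{p+13}$ have admissible orientations such that, for every strong orientation of $H_p$,
$$\diam(H_{p+13})\leq\diam(H_p)+W_{p+1}+\dots+W_{p+13}-1.$$
\end{claim}

\begin{proof}
Shift the indices so that the pieces are $K_1,\dots,K_{13}$. Call $i\in[1,12]$ \textit{bad} if $K_i$ is a chain and $K_i-r$ contains a foot of one of $K_{i+1},\dots,K_{13}$ at distance less than $800$ from $t_i$. Call $i$ \textit{good} otherwise. There are at least four good indices. This is clear if four of $K_1,\dots,K_{12}$ are ears. Otherwise the thirteen pieces include at most four ears, which have at most eight feet. By Claim~\ref{cl:choice} only these feet can make an index bad, and each lies in at most one $K_i-r$. So at most eight indices are bad.

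We orient the pieces in the order $K_{13},K_{12},\dots,K_1$. Let $\mathcal A_{13}=V(H_{13})^2$. Once $K_i$ is oriented, say that $(x,y)\in\mathcal A_i$ \textit{survives} if $d_i(x,y)>W_i-760$, and let $\mathcal A_{i-1}$ be the set of projections of the surviving pairs. As $W_i\geq760$, a surviving pair has a vertex in $K_i-r$. We will arrange that $\mathcal A_0=\emptyset$.

A \textit{pattern} at stage $i$ is a set of one of the following forms, where $f,f'\in V(H_i)$ are feet of pieces among $K_{i+1},\dots,K_{13}$:
$$\{f\}\times V(H_i)\ \text{ or }\ V(H_i)\times\{f\}\quad(\text{rank }2),\qquad \{(f,f')\}\quad(\text{rank }1),\qquad\emptyset\quad(\text{rank }0).$$
Orient $K_{13}$ in either way. Then $\mathcal A_{12}$ is covered by the two patterns $\{b_{13}\}\times V(H_{12})$ and $V(H_{12})\times\{a_{13}\}$, of total rank four.

We show that the surviving pairs of a pattern at stage $i$ always project into a pattern of no larger rank, and that for good $i$ a suitable orientation of $K_i$ lowers the rank of any given nonempty pattern. For rank one, the first statement is clear, and the second is Claim~\ref{cl:chain}(ii) or Claim~\ref{cl:ear}. For rank two, by symmetry we consider $\{f\}\times V(H_i)$. If $f\in V(H_{i-1})$, then all surviving pairs project to $(f,a_i)$. Otherwise they project into $\{b_i\}\times V(H_{i-1})$. If $i$ is good in this last case, orient $K_i$ so that $d_{K_i}(f,r)\leq W_i-760$. Then $(f,y)$ survives only if $y\notin V(H_{i-1})$, and all such pairs project to $(b_i,a_i)$.

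The four good indices therefore suffice to bring the total rank to zero, so that $\mathcal A_0=\emptyset$. Now apply \eqref{eq:proj} thirteen times to an arbitrary pair. Each term $d_i$ is at most $W_i+63$, and at least one is at most $W_i-760$. Since $12\cdot63-760\leq-1$, the claim follows.
\end{proof}

Split the pieces into $\lfloor m/13\rfloor$ consecutive groups of thirteen and at most twelve further pieces. Orient the groups by Claim~\ref{cl:batch} and the further pieces in any admissible way, and let $H=H_m$. Since $W_1+\dots+W_m=W$ and $12\cdot63=756$, we obtain (a). Part (c) follows from \eqref{eq:ball}, and (d) is the stopping rule.

We prove (b) for each $H_i$ by induction, the case $i=0$ being trivial. Take the walk in $K_i$ given by Claim~\ref{cl:chain}(i) or Claim~\ref{cl:ear}. If it visits $r$, replace this visit by the inductively obtained walk from $\bar x$ to $\bar y$ in $H_{i-1}$, keeping the marks of both walks. The unmarked vertices from $K_i$ are at distance at least three from $H_{i-1}$. So their closed neighborhoods miss $N[H_{i-1}]$, and two of them that were at most two steps apart are not separated by the insertion. Hence the lengths, the numbers of marks and the values of $\lambda$ simply add up. This proves (b), and with it the lemma.
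\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We pass from $H$ to $G$ in two ways. The first uses the following extension lemma (see also \cite[Lemma 3.1]{CW}). It gives (iii), and it disposes of all graphs that are not close to extremal. For the others we use a random extension.

\begin{lemma}\cite{Cochran}\label{lem:extension}
Let $H$ be a strongly connected oriented subgraph of a bridgeless graph $G$, and let $L\geq2$ be an integer. If every vertex of $G$ is within distance $L$ of $H$, then $\ordiam(G)\leq\diam(H)+2L(L+1)$.
\end{lemma}

We also need the Lov\'asz Local Lemma~\cite{EL}. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d\geq1$ of the others. If $4pd\leq1$, then with positive probability none of them occurs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\omega=\frac{3n}{\delta+1}$. If $\delta=2$, then $\ordiam(G)\leq n-1=\omega-1$. If $\delta\geq3$, apply Lemma~\ref{lem:main} to a vertex $z_0$ of maximum degree $\Delta$, and let $U=V(G)\setminus N[H]$. Since $756+2\cdot4100\cdot4101<4\cdot10^7$, Lemma~\ref{lem:extension} gives
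\begin{equation}\label{eq:stability}
\ordiam(G)\leq\omega+4\cdot10^7-\frac{3(|U|+\Delta+1)}{\delta+1}-\left\lfloor\frac m{13}\right\rfloor.
\end{equation}
This proves (iii). For $\delta<\delta_0$, part (ii) follows from (iii) by taking $C$ large in terms of $\delta_0$. So from now on let $\delta$ be sufficiently large.

Both (i) and (ii) hold if $\ordiam(G)\leq\omega-4$, so assume that $\ordiam(G)>\omega-4$. Then \eqref{eq:stability} yields
$$m=O(1),\qquad|U|=O(\delta),\qquad\Delta=O(\delta).$$
By Lemma~\ref{lem:main}(c), every ball of radius $4$ contains $O(1)$ vertices of $H$. Let $\tau=\lceil300\ln\delta\rceil$.

\begin{claim}\label{cl:random}
There is a strong orientation $D$ of $G$ extending $H$ with the following property. If $q\in\{2,4\}$ and two vertices $u\neq v$ are joined by $\tau$ edge-disjoint paths of length at most $q$ in $G-E(H)$, then $d_D(u,v)\leq q$ and $d_D(v,u)\leq q$.
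\end{claim}

\begin{proof}
Orient the edges outside $H$ independently and uniformly at random. For each triple $(u,v,q)$ as in the statement, fix $\tau$ such paths. Consider the event that none of them is directed from $u$ to $v$ or none is directed from $v$ to $u$. Its probability is at most $2(15/16)^\tau\leq2\delta^{-18}$. It depends on at most $4\tau$ edges, and each edge is involved in $O(\Delta^8)=O(\delta^8)$ events. By the Local Lemma, some orientation avoids all these events.

The two directed paths obtained for a triple form a closed walk, so they lie inside one strong component. So does $H$. Contracting the strong components gives a bridgeless multigraph. Reorient its edges by Robbins' theorem, and keep all directions inside the components. The result is the required orientation $D$.
\end{proof}

The common neighbors of $u$ and $v$ outside $H$ give edge-disjoint paths of length two in $G-E(H)$, and only $O(1)$ common neighbors lie in $H$. Hence
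\begin{equation}\label{eq:codegree}
d_D(u,v)\geq3\quad\Longrightarrow\quad|N[u]\cap N[v]|=O(\tau).
\end{equation}

\begin{claim}\label{cl:access}
In $D$, every vertex reaches $H$, and is reached from $H$, in $O(1)$ steps.
\end{claim}

\begin{proof}
Suppose that a vertex $z$ has at least $\delta/2$ neighbors in $N[H]$. Only $O(1)$ vertices of $H$ are within distance two of $z$, so one of them, say $v$, satisfies $|N[z]\cap N[v]|=\Omega(\delta)$. By \eqref{eq:codegree}, $d_D(z,v)\leq2$.

Now let $u_0\cdots u_p$ be a shortest directed path from a given vertex to $H$. Then each $u_i$ with $i\leq p-3$ has more than $\delta/2$ neighbors in $U$. By \eqref{eq:codegree}, any two of these vertices with indices divisible by $3$ have $O(\tau)$ common neighbors. If there were $q=\lceil4|U|/\delta\rceil+1=O(1)$ of them, we would have $|U|\geq q\delta/2-O(q^2\tau)\geq q\delta/4>|U|$. Thus $p=O(1)$. The other direction is symmetric.
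\end{proof}

A \textit{shortcut} of a directed walk $v_0\cdots v_\ell$ is a directed path in $D$ from some $v_i$ to some $v_j$, with $i<j$, of length at most $\min\{4,j-i-1\}$.

\begin{claim}\label{cl:path}
There is an $O(1)$-straight directed path $R=v_0\cdots v_\ell$ in $D$, with $\ell\geq\diam(D)$, that has no shortcut and has $O(1)$ vertices outside $H$.
\end{claim}

\begin{proof}
Choose $u,v$ with $d_D(u,v)=\diam(D)>\omega-4$. By Claim~\ref{cl:access} and Lemma~\ref{lem:main}(b), there is an $O(\lambda+1)$-straight directed $u$--$v$ walk of length at most $\omega+O(1)-\theta\lambda$ with $O(1)$ vertices outside $H$. As $\theta\geq1/4$, this forces $\lambda=O(1)$.

As long as the walk has a shortcut, use it and mark its positions. Each such step shortens the walk, so there are $O(1)$ steps. A step adds $O(1)$ marks and vertices, and it does not increase the number of steps between any two remaining positions. The final walk is therefore $O(1)$-straight. It is a path, because a repeated vertex would give a shortcut of length zero.
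\end{proof}

By Claim~\ref{cl:path}, every ball of radius $4$ in $G$ contains $O(1)$ vertices of $R$. Let $Y$ be the union of the sets $N[v_i]\cap N[v_j]$ with $j-i\geq3$. If such a set is nonempty, then $i$ or $j$ is marked and $d_G(v_i,v_j)\leq2$. So only $O(1)$ of these sets are nonempty. Each has size $O(\tau)$ by \eqref{eq:codegree}, since $R$ has no shortcut. Thus $|Y|=O(\tau)$. Every vertex lies in $O(1)$ of the sets $N[v_i]$, so each set $J\subseteq[0,\ell]$ of indices that are congruent modulo $3$ satisfies
\begin{equation}\label{eq:cover}
\Bigl|\bigcup_{i\in J}N[v_i]\setminus Y\Bigr|=\sum_{i\in J}|N[v_i]\setminus Y|\geq|J|(\delta+1)-O(\tau).
\end{equation}
Let $k=\lceil(\ell+1)/3\rceil$. Taking $J=\{0,3,\dots,3k-3\}$ gives $k(\delta+1)\leq n+O(\tau)$. Since $\ordiam(G)\leq\ell\leq3k-1$, this proves (ii).

To prove (i), suppose that $\ell+1>\omega$. Then $3k\geq\ell+1>\omega\geq3k-O(\tau/\delta)>3k-1$, and hence
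$$\ell+1=3k\qquad\text{and}\qquad n<k(\delta+1).$$
For $i\in[1,\ell-1]$, let $X_i$ be the set of vertices $x$ with $N[x]\cap V(R)=\{v_{i-1},v_i,v_{i+1}\}$. Let $X_i=\emptyset$ for all other $i$, and let $Z=V(G)\setminus\bigcup_iX_i$. Call the $k$ indices $1,4,\dots,3k-2$ \textit{central}.

\begin{claim}\label{cl:rigid}
We have $|Z|=O(\tau)$. Moreover, $|X_i|\geq\delta-O(\tau)$ if $i$ is central, and $|X_i|=O(\tau)$ otherwise.
\end{claim}

\begin{proof}
Each residue class modulo $3$ has $k$ indices in $[0,\ell]$, so by \eqref{eq:cover} its sets $N[v_i]\setminus Y$ cover all but $O(\tau)$ vertices of $G$. A vertex outside $Y$ that is covered by all three classes belongs to some $X_i$. Hence $|Z|=O(\tau)$.

For $i\in[0,\ell]$, put $e_i=|X_{i-1}|+|X_i|+|X_{i+1}|-(\delta+1)$. Then $e_i\geq-|N[v_i]\cap Z|$, and $\sum_i|N[v_i]\cap Z|=O(\tau)$. Also $\sum_ie_i\leq3n-3k(\delta+1)<0$. It follows that $\sum_i|e_i|=O(\tau)$. Since $X_{-1}=X_0=\emptyset$ and $|X_{i+2}|-|X_{i-1}|=e_{i+1}-e_i$, telescoping gives $|X_i|=O(\tau)$ for every noncentral $i$. The bound for central $i$ now follows from the definition of $e_i$.
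\end{proof}

Any vertex $y$ has neighbors in only $O(1)$ of the sets $X_i$. By Claim~\ref{cl:rigid}, we can therefore choose a central index $c(y)$ such that $y$ has $\Omega(\delta)$ neighbors in $X_{c(y)}$. As $n<k(\delta+1)$, some central index $i$ is chosen by at most $\delta$ vertices. Hence for each $x\in X_i$ there is a vertex $y_x\in N[x]$ with $c(y_x)\neq i$. The vertex $v_{c(y_x)}$ is within distance four of $v_i$, so $c(y_x)$ takes $O(1)$ values. Consequently there are a central index $j\neq i$ and a set $X\subseteq X_i$ of size $\Omega(\delta)$ such that $c(y_x)=j$ for all $x\in X$.

Put $(u,v)=(v_{i-1},v_{j+1})$ if $i<j$, and $(u,v)=(v_{i+1},v_{j-1})$ if $i>j$. We choose $\tau$ walks of the form $u\,x\,y_x\,x'\,v$ one after another, where $x\in X$, the vertex $x'\in X_j$ is a neighbor of $y_x$, and $y_x$ is omitted if it equals $x$. At each step there are $\Omega(\delta)$ candidates for $x$ and then for $x'$. So we can take both outside $V(H)\cup\{u,v\}$ and outside all earlier walks. Every edge of the new walk contains $x$ or $x'$, so the walks are edge-disjoint and avoid $E(H)$.

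Each of these walks contains a $u$--$v$ path of length at most four. By Claim~\ref{cl:random}, $d_D(u,v)\leq4$ and $d_D(v,u)\leq4$. But $u$ and $v$ are at least five steps apart on $R$, so $R$ has a shortcut, a contradiction. Therefore $\ordiam(G)\leq\ell\leq\omega-1$, which proves (i).
\end{proof}

\end{document}
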